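\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\allowdisplaybreaks
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{\bf\Large Trees of Moore-bound order in graphs and digraphs\\ with forbidden cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with minimum degree $d$ and no cycle of length $2\ell$ has $\Omega(d^\ell)$ vertices. We show that it contains every tree with at most $cd^\ell$ edges and maximum degree at most $cd$, where $c=c(\ell)>0$. This solves a problem of Sudakov and Vondr\'ak (Combinatorica, 2010). The same holds when a theta graph is forbidden, and for theta graphs with sufficiently many paths the result is optimal up to the constant for every $\ell$. We also prove that a graph with minimum degree $d$ and girth at least $2\ell+1$ contains every tree with $(1-o(1))d^\ell$ edges and maximum degree $o(d)$, which matches the Moore bound asymptotically. Both results are proved for oriented trees in digraphs of minimum semidegree $d$, and only non-directed cycles need to be forbidden.
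\end{abstract}

\section{Introduction}

How large must the degrees of a graph be to force a given tree? For a tree with $k$ edges, minimum degree $k$ suffices by a greedy argument. The Erd\H{o}s--S\'os conjecture, proved in 2026 (see \cite{Riordan,Wood}), says that average degree greater than $k-1$ is enough. These bounds are tight because of the clique $K_k$, so one expects smaller degrees to suffice when short cycles are excluded. Following work of Brandt and Dobson \cite{Brandt} and of Haxell and \L uczak \cite{Haxell}, Jiang proved the following conjecture of Dobson.

\begin{theorem}[Jiang \cite{Jiang}]\label{thm-J}
A graph $G$ of girth at least $2\ell+1$ contains every tree $T$ with $k$ edges for which $\delta(G)\ge\max\{k/\ell,\Delta(T)\}$.
\end{theorem}

Stein and Trujillo-Negrete \cite{Stein} asked for a version for oriented trees, and Lu and Chen recently found one. The \emph{minimum semidegree} $\delta^0(D)$ of a digraph $D$ is the least of all its in-degrees and out-degrees. For an oriented tree $T$, the maximum degree $\Delta(T)$ refers to the underlying tree. Let $\mathcal C^*_{\le2\ell}$ be the family of non-directed orientations of the cycles $C_3,\ldots,C_{2\ell}$.

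\begin{theorem}[Lu and Chen \cite{Lu}]\label{thm-LC}
A $\mathcal C^*_{\le2\ell}$-free digraph $D$ contains every oriented tree $T$ with $k$ edges for which $\delta^0(D)\ge\max\{k/\ell,\Delta(T)\}$.
\end{theorem}

The trees in these theorems have size linear in the minimum degree $d$, whereas the host has at least $(1-o(1))d^\ell$ vertices by the Moore bound. The underlying problem is whether every tree of about this size, with degrees not too large, can be embedded. Some room in the degree condition is needed. For example, the $d$-regular incidence graph of a projective plane contains no tree with two vertices of degree $d$ at distance four. Sudakov and Vondr\'ak showed that, with such room, graphs of large girth contain all trees of size a small multiple of $d^\ell$.

\begin{theorem}[Sudakov and Vondr\'ak \cite{SV}]\label{thm-SV}
Let $\ell\ge2$ and $0<\varepsilon\le1/(2\ell)$, and let $d$ be sufficiently large. A graph with minimum degree $d$ and girth at least $2\ell+1$ contains every tree with at most $\varepsilon d^\ell/4$ vertices and maximum degree at most $(1-2\varepsilon)d-2$.
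\end{theorem}

By the theorem of Bondy and Simonovits \cite{Bondy}, excluding the single cycle $C_{2\ell}$ already forces $\Omega(d^\ell)$ vertices. Sudakov and Vondr\'ak raised the problem of extending their theorem to this setting.

\begin{question}[Sudakov and Vondr\'ak \cite{SV}]\label{q}
Is there a constant $c=c(\ell)>0$ such that every $C_{2\ell}$-free graph with minimum degree $d$ contains every tree with at most $cd^\ell$ edges and maximum degree at most $cd$?
\end{question}

The case $\ell=2$ is proved in \cite{SV}. The case $\ell=3$ reduces to Theorem \ref{thm-SV}, since by a result of Gy\H{o}ri \cite{Gyori} a $C_6$-free graph has a subgraph of girth greater than $6$ with a constant fraction of its edges. The same reduction would work for all $\ell$ under a conjecture stated by K\"uhn and Osthus \cite{KO}, but Conlon, Mulrenin and Pohoata \cite{CMP} have disproved that conjecture. Expansion arguments \cite{FP,SVer} handle paths and trees of bounded degree. However, the Friedman--Pippenger condition can only hold in a host with at least about $\Delta(T)|T|$ vertices, so it does not answer Question \ref{q}.

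We answer Question \ref{q} in the affirmative, in a more general form. A \emph{pattern} of length $j$ is a sequence $\sigma\in\{+,-\}^j$. A \emph{$\sigma$-walk} in a digraph is a sequence $v_0v_1\cdots v_j$ with $v_i\in N^{\sigma_i}(v_{i-1})$ for all $i$. It is a \emph{$\sigma$-path} if its vertices are distinct. The theta graph $\theta_{\ell,r}$ consists of $r$ internally disjoint paths of length $\ell$ from one vertex to another. Let $\Theta^*_{\ell,r}$ be the family of its orientations in which these $r$ paths have the same pattern. Every member of $\Theta^*_{\ell,2}$ is a non-directed cycle of length exactly $2\ell$.

\begin{theorem}\label{thm-A}
For all integers $\ell,r\ge2$ there is a constant $C$ such that every $\Theta^*_{\ell,r}$-free digraph $D$ contains every oriented tree $T$ with $k\ge1$ edges for which
\[
\delta^0(D)\ge C\max\{k^{1/\ell},\Delta(T)\}.
\]
\end{theorem}

Replacing the edges of a $\theta_{\ell,r}$-free graph by directed $2$-cycles gives a $\Theta^*_{\ell,r}$-free digraph, so the case $r=2$ settles Question \ref{q}. Since a graph with $n$ vertices and at least $dn$ edges has a subgraph of minimum degree at least $d$, we also obtain a bound of Erd\H{o}s--S\'os type.

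\begin{corollary}\label{cor-ex}
For all $\ell,r\ge2$ there is a constant $C$ such that, for every $n$ and every tree $T$ with $k\ge1$ edges,
\[
\ex(n,\{T,\theta_{\ell,r}\})\le C\max\{k^{1/\ell},\Delta(T)\}\,n.
\]
\end{corollary}

When $T$ is a path with $n$ edges, this is the bound $\ex(n,\theta_{\ell,r})=O(n^{1+1/\ell})$ of Faudree and Simonovits \cite{Faudree}. Whenever their bound is tight, Corollary \ref{cor-ex} is tight up to the constant for \emph{every} tree with $k\ge2$ edges and all large $n$. To see this, take disjoint copies of an extremal $\theta_{\ell,r}$-free graph on $k$ vertices, or of a $(\Delta(T)-1)$-regular graph of girth greater than $2\ell$ \cite{Sachs}. This applies to $\ell\in\{2,3,5\}$ with any $r$, by the generalized polygons (see \cite{Benson}), and to every $\ell$ when $r$ is large, by a theorem of Conlon \cite{Conlon}.

Our second result shows that, under the hypothesis of Theorem \ref{thm-J} or Theorem \ref{thm-LC}, the Moore bound itself is reached asymptotically.

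\begin{theorem}\label{thm-B}
For all integers $\ell\ge2$ and $s\ge1$ and every $\eta\in(0,1)$, there is $\varepsilon>0$ with the following property. Let $d$ be an integer and $D$ a digraph with $\delta^0(D)\ge d$. Suppose that, for every pattern $\sigma$ of length at most $\ell$, there are at most $s$ $\sigma$-paths from any vertex to any other. Then $D$ contains every oriented tree $T$ with $k\ge1$ edges such that
\[
k\le(1-\eta)\,d^\ell/s\qquad\text{and}\qquad\Delta(T)\le\varepsilon d.
\]
\end{theorem}

Two distinct $\sigma$-paths with the same ends create a non-directed cycle at the first vertex where they separate. Thus, $\mathcal C^*_{\le2\ell}$-free digraphs satisfy the hypothesis with $s=1$, as observed in \cite[Lemma 5]{Lu}.

\begin{corollary}\label{cor-girth}
For all $\ell\ge2$ and $\eta\in(0,1)$ there is $\varepsilon>0$ such that every $\mathcal C^*_{\le2\ell}$-free digraph with minimum semidegree $d$ contains every oriented tree with at most $(1-\eta)d^\ell$ edges and maximum degree at most $\varepsilon d$. The same holds for trees in graphs with minimum degree $d$ and girth at least $2\ell+1$.
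\end{corollary}

For $\ell\in\{2,3,5\}$, the factor $1-\eta$ cannot be replaced by $1+\eta$. Indeed, generalized polygons give $d$-regular bipartite graphs of girth $2\ell+2$ with at most $d^\ell$ vertices in each part, while some trees with $\lfloor(1+\eta)d^\ell\rfloor$ edges and maximum degree $O(1/\eta)$ have a colour class larger than $d^\ell$. For $\ell=2$, Theorem \ref{thm-B} is asymptotically sharp for every $s$, as F\"uredi \cite{Furedi} constructed $K_{2,s+1}$-free graphs with minimum degree $d$ and $(1+o(1))d^2/s$ vertices. Our results say nothing about trees whose maximum degree is close to $d$, so they complement Theorems \ref{thm-J}--\ref{thm-SV} in that range.

The proofs in \cite{SV} and \cite{Lu} use a random walk indexed by the tree, together with the fact that $\ell$ steps of the walk reach any given vertex with probability $O(d^{-\ell})$. We start from the same idea. In a $C_{2\ell}$-free graph, two vertices may have identical neighborhoods, so one random choice can affect a constant fraction of a neighborhood and the concentration argument of \cite{SV} breaks down. For Theorem \ref{thm-A} we therefore steer the walk deterministically (Lemma \ref{lem-embed}). For Theorem \ref{thm-B} the tree may fill almost the whole host, and we reweight the unused vertices to cancel the bias caused by avoiding the used ones. Reweighting of this kind is familiar from the semi-random method.

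\section{Preliminaries}

Digraphs are finite and have no loops or parallel arcs, and directed $2$-cycles are allowed. A walk or path always comes with its pattern, so two walks with different patterns count as different. Logarithms are natural.

When $\delta^0(D)\ge d$, we fix for every vertex $v$ and sign $\diamond\in\{+,-\}$ a set $L^\diamond(v)\subseteq N_D^\diamond(v)$ of exactly $d$ vertices. These two sets are the \emph{lists} of $v$. A $\sigma$-walk $v_0\cdots v_j$ is a \emph{list walk} if $v_i\in L^{\sigma_i}(v_{i-1})$ for all $i$, and a \emph{list path} if it is also a path.

Oriented trees will be rooted. If $x$ has parent $p$, then $\sg(x)$ is the sign $\diamond$ with $x\in N_T^\diamond(p)$. We write $T[a,x]$ for the path from $a$ to $x$ in $T$.

The first lemma says that almost all short walks in a $\Theta^*_{\ell,r}$-free digraph behave as if the girth were large. Its proof adapts the argument of Faudree and Simonovits \cite{Faudree}, using admissible paths in the manner of Conlon, Janzer and Lee \cite{CJL}.

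\begin{lemma}\label{lem-light}
For all $\ell,r\ge2$ there is $M\ge1$ with the following property. In every $\Theta^*_{\ell,r}$-free digraph $D$ with $\delta^0(D)\ge d$, there is a family of list paths of length at most $\ell$, called \emph{light}, which is closed under taking subpaths and satisfies the following for every vertex $v$ and every pattern $\sigma$ of length $j\in\{1,\ldots,\ell\}$.
\begin{enumerate}
\item[\rm(i)] At most $M$ light $\sigma$-paths go from $v$ to any given vertex.
\item[\rm(ii)] At most $Md^{j-1}$ list $\sigma$-walks starting at $v$ are not light.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=\ell r$, so that $\theta_{\ell,r}$ has at most $b$ vertices. Let $M_1=1$ and $M_j=2\ell bM_{j-1}^2$ for $j\ge2$. All list walks of length $0$ or $1$ are declared light. For $2\le j\le\ell$, a list path of length $j$ is \emph{admissible} if both its subpaths of length $j-1$ are light. An admissible path of length $j$ is light if at most $M_j$ admissible paths have the same pattern, first vertex and last vertex as it, and is \emph{critical} otherwise. The light paths are closed under taking subpaths, and (i) holds for $M\ge M_\ell$.

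Fix $v$ and a pattern $\sigma$ of length $j\ge2$. Let $Y$ and $Z$ be the sets of penultimate vertices and last vertices of the critical $\sigma$-paths from $v$. Note that $v\notin Y\cup Z$. For $z\in Z$, there are more than $M_j$ admissible $\sigma$-paths from $v$ to $z$, all of them critical. Any one vertex is internal to at most $(j-1)M_{j-1}^2$ of them, since it splits such a path into two shorter light paths. Hence,
\begin{equation}\label{eq-avoid}
\text{given any $b$ vertices, some $\sigma$-path from $v$ to $z$ has none of them in its interior.}
\end{equation}

Let $H$ be the bipartite graph on disjoint copies of $Y$ and $Z$ in which $yz$ is an edge if some critical $\sigma$-path from $v$ ends with $y,z$. Suppose that $H$ has a subgraph of minimum degree at least $b$. In this subgraph we can greedily find $r$ paths of length $\ell-j$ that start at a common vertex $u$, end in $Z$, and otherwise use copies of distinct vertices of $D$. Here $u$ is taken in $Z$ if $\ell-j$ is even, and in $Y$ otherwise. Read towards $u$, these paths have the same alternating pattern in $D$. Using \eqref{eq-avoid} $r$ times, join $v$ to their ends by $\sigma$-paths whose interiors avoid all vertices chosen before. (If $j=\ell$, all $r$ ends are equal to $u$.) This produces a member of $\Theta^*_{\ell,r}$, a contradiction.

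It follows that $|E(H)|\le b(|Y|+|Z|)$. Each edge of $H$ ends at most $M_{j-1}$ critical $\sigma$-paths from $v$, so every vertex of $Z$ has degree at least $M_j/M_{j-1}\ge2b$ in $H$. Thus, $b|Z|\le|E(H)|/2$ and $|E(H)|\le2b|Y|\le2bd^{j-1}$. Consequently, at most $2bM_{j-1}d^{j-1}$ critical $\sigma$-paths start at $v$.

A list walk of length $j$ that is not light has a non-light initial or final segment of length $j-1$, or ends at its first vertex, or is critical. By induction on $j$, at most $M'_jd^{j-1}$ list $\sigma$-walks from any vertex are not light, where $M'_1=0$ and $M'_j=2M'_{j-1}+1+2bM_{j-1}$. Take $M=\max\{M_\ell,M'_\ell\}$.
\end{proof}

We next turn the light paths into a random walk that can be continued indefinitely. An \emph{$(\ell,M,q)$-chain} in $D$ consists of a nonempty finite set $\Omega$ of \emph{states}, a map $\varphi\colon\Omega\to V(D)$, and disjoint sets $\Gamma^+(\omega),\Gamma^-(\omega)\subseteq\Omega$ of size $q$ for each $\omega\in\Omega$. The members of these two sets are the \emph{successors} of $\omega$. We require the following.
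\begin{enumerate}
\item[(C1)] If $\omega'\in\Gamma^\diamond(\omega)$, then $\varphi(\omega')\in N_D^\diamond(\varphi(\omega))$.
\item[(C2)] If $\omega_0$ is any state and each $\omega_{i+1}$ is a uniformly random successor of $\omega_i$, then $\mathbb P(\varphi(\omega_j)=u)\le Mq^{-j}$ for all $u\in V(D)$ and $1\le j\le\ell$.
\end{enumerate}

\begin{lemma}\label{lem-chain}
Let $\ell,r,M,d$ and $D$ be as in Lemma \ref{lem-light}. If $d>(4\ell)^\ell M$, then $D$ has an $(\ell,M,\lceil d/2\rceil)$-chain.
\end{lemma}

\begin{proof}
A list walk $W$ of length $i\le\ell$ has $(2d)^{\ell-i}$ continuations to a list walk of length $\ell$. Let $\psi(W)$ be the proportion of them that are not light, and call $W$ \emph{safe} if $\psi(W)<(4\ell)^{i-\ell}$. Walks of length $0$ are safe by Lemma \ref{lem-light}(ii). Every safe walk is light, because it has a light continuation. If $i<\ell$, then $\psi(W)$ is the average of $\psi$ over the $2d$ one-step extensions of $W$. So if $W$ is safe, fewer than $d/(2\ell)$ of these extensions are unsafe.

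Let $\Omega$ consist of the list walks of length at most $\ell$ all of whose final segments, including the walk itself, are safe. Let $\varphi(\omega)$ be the last vertex of $\omega$. Given $\omega\in\Omega$, a sign $\diamond$ and $u\in L^\diamond(\varphi(\omega))$, append $u$ to $\omega$ with sign $\diamond$, and delete the first vertex if the length exceeds $\ell$. Every final segment of positive length of the new walk is a one-step extension of one of the at most $\ell$ final segments of $\omega$ of length less than $\ell$. Hence, the new walk lies in $\Omega$ for at least $q=\lceil d/2\rceil$ choices of $u$. Let $\Gamma^\diamond(\omega)$ consist of $q$ of these walks. The sets $\Gamma^+(\omega)$ and $\Gamma^-(\omega)$ are disjoint because the last signs differ, and (C1) holds.

For $1\le j\le\ell$, a trajectory $\omega_0,\ldots,\omega_j$ is determined by $\omega_0$ and the final segment of $\omega_j$ of length $j$. This segment is a light path from $\varphi(\omega_0)$ to $\varphi(\omega_j)$. By Lemma \ref{lem-light}(i), at most $2^jM$ of the $(2q)^j$ trajectories from $\omega_0$ satisfy $\varphi(\omega_j)=u$. This proves (C2).
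\end{proof}

The following embedding lemma is the main step towards Theorem \ref{thm-A}. It uses nothing about $D$ except the existence of a chain.

\begin{lemma}\label{lem-embed}
For all $\ell\ge2$ and $M\ge1$ there is $c>0$ such that a digraph $D$ with an $(\ell,M,q)$-chain contains every oriented tree $T$ with $n\le cq^\ell$ vertices and $1\le\Delta(T)\le cq$.
\end{lemma}

\begin{proof}
Let $K=11\ell^2$, and let $c$ be sufficiently small in terms of $\ell$ and $M$. Note that $1/q\le c$. For a function $g\colon V(D)\to[0,\infty)$ and a state $\omega$, let $P_jg(\omega)$ be the expectation of $g(\varphi(\omega_j))$ for the random trajectory with $\omega_0=\omega$. Then $P_0g(\omega)=g(\varphi(\omega))$, and $P_{j+1}g(\omega)$ is the average of $P_jg$ over the successors of $\omega$. For $h>0$, call a successor $\omega'$ of $\omega$ \emph{$(g,h)$-good} if
\[
P_jg(\omega')\le h\,P_{j+1}g(\omega)\qquad\text{for all }0\le j<\ell.
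\]
By Markov's inequality, at most $2q\ell/h$ successors of $\omega$ are not $(g,h)$-good.

Root $T$ arbitrarily, and let $n_a$ be the order of the subtree rooted at $a$. List the vertices of $T$ in depth-first order, in such a way that among the children of each vertex, one with a largest subtree comes last. Let $R_a$ be the union of the vertex sets of the subtrees rooted at the children of $a$ other than the last one. If $x\in R_a\cap R_{a'}$ and $a'$ is a strict descendant of $a$, then $a'\in R_a$ and so $n_{a'}\le n_a/2$. Put $h_a=K(n/n_a)^{1/\ell}$. For every $x$ we then have
\begin{equation}\label{eq-geometric}
\sum_{a:\,x\in R_a}\frac1{h_a}\le\frac1K\sum_{i\ge0}2^{-i/\ell}\le\frac{2\ell}{K}.
\end{equation}

Following this order, we assign a state $\omega_x$ to each vertex $x$ and set $f(x)=\varphi(\omega_x)$. Let $U_x$ be the set of images of the vertices preceding $x$. Once $\omega_a$ is chosen, define
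\[
g_a(u)=\sum_{j=1}^{\ell}P_j\mathbf1_{\{u\}}(\omega_a)\qquad(u\in V(D)).
\]
The values of $g_a$ sum to $\ell$. By (C2), for all vertices $u$, all states $\omega$ and $1\le j\le\ell$,
\begin{equation}\label{eq-ga}
g_a(u)\le\ell M/q\qquad\text{and}\qquad P_jg_a(\omega)\le\ell Mq^{-j}.
\end{equation}
The state of the root is arbitrary. For a vertex $x$ with parent $p$, choose a successor $\omega_x\in\Gamma^{\sg(x)}(\omega_p)$ that is
\begin{enumerate}
\item[(a)] $(\mathbf1_{U_x},K/2)$-good;
\item[(b)] $(g_a,K)$-good for every strict ancestor $a$ at distance at most $\ell$ from $x$;
\item[(c)] $(g_a,h_a)$-good for every $a$ with $x\in R_a$.
\end{enumerate}
By \eqref{eq-geometric}, these conditions exclude at most $2q\ell(2+\ell+2\ell)/K<q$ successors, so the choice is always possible. The map $f$ preserves arcs by (C1). It remains to show that it is injective.

We first prove that every $a\in V(T)$ satisfies
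\begin{equation}\label{eq-damage}
\sum_{x\in R_a\cup\{a\}}g_a(f(x))\le\tfrac12K^{-\ell}.
\end{equation}
The term $x=a$ is at most $\ell Mc$ by \eqref{eq-ga}. If $x\in R_a$ is at distance $i<\ell$ from $a$, then applying (b) along $T[a,x]$ gives $g_a(f(x))\le K^iP_ig_a(\omega_a)\le\ell M(K/q)^i$. There are at most $(cq)^i$ such vertices. If $x\in R_a$ is at distance at least $\ell$ from $a$, let $z$ be its ancestor at distance $\ell$. All vertices of $T[z,x]$ after $z$ lie in $R_a$, so (c) gives
\[
g_a(f(x))\le h_a^\ell\,P_\ell g_a(\omega_z)\le K^\ell\,\frac n{n_a}\,\ell Mq^{-\ell}\le\frac{\ell MK^\ell c}{n_a}.
\]
There are at most $n_a$ such vertices. The sum in \eqref{eq-damage} is therefore at most $\ell M\bigl(c+\sum_{i=1}^{\ell-1}(Kc)^i+K^\ell c\bigr)$, which proves \eqref{eq-damage} for small $c$.

We now show, by induction along the order, that every $x\in V(T)$ satisfies
\begin{equation}\label{eq-invariant}
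P_j\mathbf1_{U_x}(\omega_x)\le\tfrac12K^{-j}\qquad\text{for all }0\le j\le\ell.
\end{equation}
This is trivial for the root. For $j=\ell$ it always holds, since the left side is at most $nMq^{-\ell}\le cM$. Let $x$ have parent $p$. In the depth-first order, all vertices strictly between $p$ and $x$ belong to $R_p$. Thus, for $1\le j\le\ell$, the induction hypothesis and \eqref{eq-damage} give
\[
P_j\mathbf1_{U_x}(\omega_p)\le P_j\mathbf1_{U_p}(\omega_p)+\sum_{y\in R_p\cup\{p\}}g_p(f(y))\le K^{-j}.
\]
By (a), $P_{j-1}\mathbf1_{U_x}(\omega_x)\le\frac12K^{-(j-1)}$, which proves \eqref{eq-invariant}. The case $j=0$ of \eqref{eq-invariant} says that $f(x)\notin U_x$. Hence, $f$ is an embedding.
\end{proof}

For Theorem \ref{thm-B} we need the maximal inequality: a nonnegative supermartingale with initial value $a$ ever reaches $b>0$ with probability at most $a/b$. Our supermartingales come from the next lemma.

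\begin{lemma}\label{lem-product}
Choose one element of a finite set $A$ at random, where $y$ has probability $\pi_y<1$, and let $I_y$ be the indicator that $y$ is chosen. Given $w\colon A\to[0,\infty)$, put $w'(y)=w(y)(1-I_y)/(1-\pi_y)$. Then the following hold for every $J\subseteq A$.
\begin{enumerate}
\item[\rm(i)] $\mathbb E\prod_{y\in J}w'(y)\le\prod_{y\in J}w(y)$.
\item[\rm(ii)] If $\kappa\ge0$ and $\kappa w(y)<1-\pi_y$ for all $y$, then $\mathbb E\prod_{y\in J}(1-\kappa w'(y))\le\prod_{y\in J}(1-\kappa w(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the inequality $1-\sum_{y\in J}\pi_y\le\prod_{y\in J}(1-\pi_y)$. For (ii), write $1-\kappa w'(y)=a_y(1+b_yI_y)$ with $a_y>0$ and $b_y\ge0$. Its mean is $a_y(1+b_y\pi_y)=1-\kappa w(y)$. As only one element is chosen,
\[
\mathbb E\prod_{y\in J}(1+b_yI_y)=1+\sum_{y\in J}b_y\pi_y\le\prod_{y\in J}(1+b_y\pi_y).\qedhere
\]
\end{proof}

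\section{Proofs of Theorems \ref{thm-A} and \ref{thm-B}}

\begin{proof}[\bfseries Proof of Theorem \ref{thm-A}]
Take $M$ from Lemma \ref{lem-light} and $c$ from Lemma \ref{lem-embed}. Let $d=\delta^0(D)\ge C$ and $q=\lceil d/2\rceil$. If $C$ is large, then $D$ has an $(\ell,M,q)$-chain by Lemma \ref{lem-chain}. Moreover, $\Delta(T)\le2q/C\le cq$ and $k+1\le2(2q/C)^\ell\le cq^\ell$. By Lemma \ref{lem-embed}, $D$ contains $T$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm-B}]
Choose $\xi\in(0,1/4)$ such that
\begin{equation}\label{eq-xi}
(1-\eta)(1+\xi)^{\ell+1}(1-2\xi)^{-\ell}+(\ell+1)\xi<(1-\eta/2)(1-\xi),
\end{equation}
and set
\[
\rho=\frac4\eta,\qquad\gamma=\frac{\xi}{4\rho},\qquad\kappa=\frac{\xi}{4\rho^\ell},\qquad
\lambda=\frac{2+\log(2/\gamma)}{\xi},\qquad K=3^\ell(2\ell+3).
\]
Next choose $\mu\ge K+1$ sufficiently large in terms of $\ell$, $s$ and these constants. Finally, choose $\varepsilon$ sufficiently small in terms of all of the above. Since $d\ge1/\varepsilon$, the integer $d$ is as large as we need. Put
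\[
m=\lceil\mu\log d\rceil\qquad\text{and}\qquad d_1=(1-2\xi)d.
\]
Summing the hypothesis over all patterns shows that
\begin{equation}\label{eq-paths}
\text{fewer than $2^{\ell+1}s$ paths of length at most $\ell$ go from any vertex to any other.}
\end{equation}

\smallskip
\noindent\textbf{The random embedding.}
Order $V(T)$ as $x_0,\ldots,x_k$, where $x_0$ is the root and every other vertex comes after its parent. Map $x_0$ to an arbitrary vertex $f(x_0)=v_0$. Step $t$ embeds $x_t$, and \emph{time $t$} is the moment after step $t$. A vertex of $D$ is \emph{used} if it is the image of an embedded vertex. Each $y\in V(D)$ has a \emph{capacity} $c(y)$, initially $1$. Its \emph{weight} $w(y)$ is $0$ if $y$ is used, and $1/c(y)$ otherwise. We write $w_t$ for the weights at time $t$, and the weight of a set is the sum of the weights of its members. An unused vertex is \emph{frozen} if its capacity is less than $\eta/2$.

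Let $p$ be the parent of $x_t$. In step $t$, we first select a set $A_t\subseteq L^{\sg(x_t)}(f(p))$ of unused, unfrozen vertices whose weight $W_t$ satisfies
\begin{equation}\label{eq-W}
(1-\xi)d\le W_t\le d.
\end{equation}
The set $A_t$ is determined by the history, as explained below. We map $x_t$ to $y\in A_t$ with probability $\pi_y=w(y)/W_t$, and lower the capacity of every vertex of $A_t$ by $1/W_t$.

Capacities never fall below $\eta/2-2/d\ge\eta/4$, so all weights are at most $\rho$. A frozen vertex stays frozen. Since $c(y)-1/W_t=c(y)(1-\pi_y)$, the weights on $A_t$ change exactly as in Lemma \ref{lem-product}. Therefore, for every fixed set $J\subseteq V(D)$,
\begin{equation}\label{eq-super}
\prod_{y\in J}w_t(y)\quad\text{and}\quad\prod_{y\in J}(1-\kappa w_t(y))\quad\text{are nonnegative supermartingales.}
\end{equation}

The order of $D$ is not bounded in terms of $d$. As in \cite{SV}, we therefore begin to watch a vertex only when the embedding comes near it. For $S\subseteq V(D)$, let $\cl(S)$ consist of $S$ and all vertices having a list that contains two vertices of $S$. Two vertices lie together in at most $2s$ lists, so $|\cl(S)|\le s|S|^2$. We write $\cl^i$ for the $i$th iterate of $\cl$.

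Let $S_0=\{v_0\}$. If step $t$ is performed, let $S_t$ be the set of last vertices of the list walks of length at most $\ell+1$ that start in $\{f(x_0),\ldots,f(x_{t-1})\}$. This set is known at time $t-1$, and it contains $A_1,\ldots,A_t$. A vertex $v$ is \emph{born} at the first step $\beta(v)\ge1$ for which $v\in\cl^\ell(S_{\beta(v)})$, and we then put $B_v=S_{\beta(v)-1}$. In particular, $\beta(v_0)=1$, and $\beta(f(x_t))\le t$ for $t\ge1$. Since $|S_t|\le d^{2\ell+3}$, at most $d^K$ vertices are born in any run.

If $\beta(v)=1$, then $\cl^i(B_v)=\{v_0\}$ for all $i$. If $\beta(v)>1$, then $v\notin\cl^\ell(B_v)$. In either case, each list of $v$ contains at most one vertex of $B_v$. At time $\beta(v)-1$, every vertex outside $B_v$ is unused and has weight $1$.

We impose the following rule on the sets $A_t$.
\begin{enumerate}
\item[(R)] If $a$ is the ancestor of $x_t$ at distance $i$, where $1\le i\le\ell$, then $A_t$ is disjoint from $\cl^{\ell-i}(B_{f(a)})$.
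\end{enumerate}
For each $i$, this excludes at most one vertex of the list of $f(p)$. This is clear if $\beta(f(a))=1$. Otherwise it follows from $f(p)\notin\cl^{\ell-i+1}(B_{f(a)})$, which holds by the previous paragraph when $i=1$, and by rule (R) for $p$ when $i>1$.

Let $v$ be a born vertex and $v'$ any vertex. Let $U$ be a subset of a list of $v$, let $Y$ be a subset of a list of $v'$, and let $\sigma$ be a pattern of length $\ell$. Denote by $\cQ_\sigma(v,U,v',Y)$ the set of list $\sigma$-paths from $U$ to $Y$ that contain neither $v$ nor $v'$ and have no internal vertex in $B_v$. The weight $w(Q)$ of such a path is the product of the weights of its $\ell-1$ internal vertices. We call $v$ \emph{bad} at a time $t\ge\beta(v)$ if one of the following holds at that time.
\begin{enumerate}
\item[(B1)] A list of $v$ has weight less than $(1-\xi/2)d$.
\item[(B2)] Some family $\cQ_\sigma(v,U,v',Y)$ with $|U|=|Y|=m$ has weight greater than $(1+\xi)sm^2$.
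\item[(B3)] A list of $v$ contains more than $\gamma d$ frozen vertices.
\end{enumerate}
At time $0$, none of these holds for $v_0$. We stop the process as soon as some vertex is bad, or at time $k$.

If the process has not stopped before step $t$, then the unused, unfrozen vertices of $L^{\sg(x_t)}(f(p))$ permitted by (R) have weight at least $(1-\xi/2)d-\rho(\gamma d+\ell)\ge(1-\xi)d$. As each weight is at most $\rho\le\xi d$, we can select among them, by a fixed rule, a set $A_t$ satisfying \eqref{eq-W}. Hence, if no vertex ever becomes bad, the process embeds $T$.

We shall prove that, conditioned on any history that determines that a given vertex is born at the next step, this vertex becomes bad with probability at most $5e^{-m}$. Summing over all vertices, the probability that some vertex becomes bad is then at most $5e^{-m}$ times the expected number of born vertices. This is at most $5d^{K-\mu}<1$, and the theorem follows. In the three cases below, all probabilities are conditioned on such a history.

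\smallskip
\noindent\textbf{Case 1.} \emph{Condition {\rm(B1)} for a vertex $v$.}

Let $L$ be a list of $v$. By \eqref{eq-super}, $\prod_{y\in L\setminus B_v}(1-\kappa w_t(y))$ is a supermartingale. Its value at time $\beta(v)-1$ is at most $e^{-\kappa(d-1)}$. We have $1-x\ge e^{-x/(1-\xi/4)}$ for $0\le x\le\xi/4$. So if $L$ has weight less than $(1-\xi/2)d$, the product is at least $e^{-\kappa(1-\xi/4)d}$. This happens with probability at most $e^{-\kappa(\xi d/4-1)}\le e^{-m}$. The two lists together contribute at most $2e^{-m}$.

\smallskip
\noindent\textbf{Case 2.} \emph{Condition {\rm(B2)} for a vertex $v$.}

Fix $\cQ=\cQ_\sigma(v,U,v',Y)$ with $|U|=|Y|=m$. Then $|\cQ|\le sm^2$. If $q_0\cdots q_\ell\in\cQ$ and $1\le i\le\ell-1$, then $vq_0\cdots q_i$ and $q_i\cdots q_\ell v'$ are paths of length at most $\ell$ with prescribed patterns. Thus, each vertex is internal to at most $(\ell-1)s^2$ members of $\cQ$. By greedy colouring, we can split $\cQ$ into $\ell^2s^2$ classes so that paths in the same class have disjoint interiors.

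For each class $\mathcal R$, the product $\prod_{Q\in\mathcal R}(1+\kappa w_t(Q))$ is a nonnegative combination of products of weights of distinct vertices, and so it is a supermartingale by \eqref{eq-super}. Its value at time $\beta(v)-1$ is at most $e^{\kappa|\mathcal R|}$. Since $\kappa w_t(Q)\le\xi/4$, it is always at least $\exp((1-\xi/4)\kappa w_t(\mathcal R))$. Put $\xi'=\xi/(4\ell^2s^2)$. Except with probability at most $\ell^2s^2e^{-\kappa\xi'm^2}$, we have $(1-\xi/4)w_t(\mathcal R)\le|\mathcal R|+\xi'm^2$ for all classes at all times. In that event,
\[
w_t(\cQ)\le\frac{sm^2+\xi m^2/4}{1-\xi/4}\le(1+\xi)sm^2.
\]

Let $X$ be the set of vertices reachable from $v$ by list walks of length at most $\ell+1$, so that $|X|<d^{\ell+3}$. The family $\cQ$ is determined by $\sigma$, $U$, $Y\cap X$ and $\{v'\}\cap X$. Hence, there are at most $2^\ell d^{(\ell+3)(2m+1)}$ different families. Since $\log d\le m/\mu$ and $\mu$ is large, the union bound shows that (B2) occurs with probability at most $e^{-m}$.

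\smallskip
\noindent\textbf{Case 3.} \emph{Condition {\rm(B3)} for a vertex $v'$.}

Let $L$ be a list of $v'$. We shall show that every $m$-element set $Y\subseteq L\setminus B_{v'}$ satisfies
\begin{equation}\label{eq-frozen}
\mathbb P(\text{all vertices of $Y$ become frozen})\le\ell e^{-\lambda\xi m}.
\end{equation}
This is enough. Indeed, if $L$ contains more than $\gamma d$ frozen vertices, then at least $(\gamma/2)^m\binom dm$ of these sets $Y$ are entirely frozen. By Markov's inequality, this has probability at most $(2/\gamma)^m\ell e^{-\lambda\xi m}=\ell e^{-2m}\le e^{-m}$. The two lists together contribute at most $2e^{-m}$.

Fix $Y$. Let $\tau$ be the first time at which the process stops or a vertex of $Y$ is used. Let $N$ be the number of pairs $(x_t,y)$ with $t\le\tau$ and $y\in A_t\cap Y$. If all vertices of $Y$ become frozen, then none of them is ever used, and each loses more than $1-\eta/2$ of its capacity. By \eqref{eq-W}, this implies
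\begin{equation}\label{eq-N}
N\ge(1-\eta/2)(1-\xi)\,dm.
\end{equation}

Call a pair $(x,y)$ counted by $N$ \emph{exceptional} if $x$ has a strict ancestor $a$, at distance at most $\ell$, such that $a=x_0$ or $f(a)=v'$. There are at most two possibilities for $a$. The images of $T[a,x]-x$, followed by $y$, form a path of length at most $\ell$ from $f(a)$ to $y$, and this path determines the parent of $x$. By \eqref{eq-paths}, the number of exceptional pairs is at most $2^{\ell+2}sm\Delta(T)\le\xi dm$.

To count the other pairs, consider a vertex $z=x_t$ with $\beta(v')\le t\le\tau$, and let $v$ be the image of its parent. An \emph{item} of $z$ is a pair $(x,Q)$, where $x$ is a descendant of $z$ at distance $\ell$ and
\[
Q=q_0\cdots q_\ell\in\cQ_\sigma(v,A_t,v',Y),
\]
with $\sigma$ the pattern of $T[z,x]=z_0\cdots z_\ell$. The items of $z$ are known at time $t-1$. The \emph{map} of the item sends $z_i$ to $q_i$ for $0\le i\le\ell-1$. The item is \emph{realized} if $f$ extends this map at time $\tau$. Let $I_z$ be the number of realized items of $z$.

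Let $(x,y)$ be a pair that is not exceptional, and let $z=x_t$ be the ancestor of $x$ at distance $\ell$. Then $z\ne x_0$. Also $t\ge\beta(v')$, because $y\in S_t\setminus B_{v'}$. The path $f(z_0)\cdots f(z_{\ell-1})y$ avoids $v$ and $v'$, and its internal vertices lie outside $B_v$ by (R). So it gives a realized item of $z$, and distinct pairs give distinct items. Therefore,
\begin{equation}\label{eq-items}
N\le\xi dm+\sum_zI_z.
\end{equation}

We now express $e^{\lambda I_z/d}$ as a polynomial in variables $X_{a,q}$, where $a\in V(T)$ and $q\in V(D)$. Let $z=x_t$ be as above. Let $a$ be a descendant of $z$ at distance $i$, where $0\le i\le\ell-1$, and let $R=q_0\cdots q_i$ be a sequence of vertices. An item $(x,Q)$ of $z$ \emph{extends} $(a,R)$ if $a$ lies on $T[z,x]$ and $Q$ begins with $R$. Put
\[
E(a,R)=\frac1d\sum_{(x,Q)\text{ extending }(a,R)}\ \prod_{j=i+1}^{\ell-1}\frac{w_{t-1}(q_j)}{d_1}.
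\]
For $i=\ell-1$, let $G(a,R)$ be the constant $e^{\lambda E(a,R)}$. For $i<\ell-1$, let
\[
G(a,R)=\prod_{b\text{ child of }a}\Bigl(1+\sum_{q\in V(D)}X_{b,q}\bigl(G(b,Rq)-1\bigr)\Bigr).
\]
Finally, let
\[
H_z=1+\sum_{u\in A_t}X_{z,u}\bigl(G(z,u)-1\bigr).
\]
By downward induction on $i$, the polynomial $G(a,R)-1$ has nonnegative coefficients, and it is zero if no item extends $(a,R)$. The same induction gives two further facts. First, every monomial of $H_z$ has the form $\prod_aX_{a,g(a)}$, where the partial map $g$ is a (possibly empty) union of maps of items of $z$. Second, if we put $X_{a,q}=1$ when $f(a)=q$ at time $\tau$, and $X_{a,q}=0$ otherwise, then $H_z$ takes the value $e^{\lambda I_z/d}$.

Let $\chi_t$ denote the substitution
\[
X_{a,q}=\begin{cases}\mathbf1_{\{f(a)=q\}}&\text{if $a$ is embedded by time $t$},\\ w_t(q)/d_1&\text{otherwise}.\end{cases}
\]
Let $N_z$ be the number of descendants of $z$ at distance $\ell$, and put
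\[
\alpha_z=\lambda(1+\xi)^{\ell+1}smN_z/d_1^{\ell}.
\]

\begin{claim}\label{cl-1}
If $z=x_t$ and $\beta(v')\le t\le\tau$, then $H_z(\chi_{t-1})\le e^{\alpha_z}$.
\end{claim}

\noindent\emph{Proof of Claim \ref{cl-1}.}
All polynomials are evaluated at $\chi_{t-1}$. Let $(a,R)$ be as above with $i\ge1$. If $(x,Q)$ extends $(a,R)$, then $q_i\cdots q_\ell v'$ is a path of length at most $\ell$ whose pattern is determined by $x$. So at most $s(\varepsilon d)^{\ell-i}$ items extend $(a,R)$, and
\[
E(a,R)\le s(2\rho)^\ell\varepsilon\le\xi/(2^\ell\lambda).
\]
For $0\le i<\ell-1$ we have $E(a,R)=\sum_{b,q}E(b,Rq)\,w_{t-1}(q)/d_1$, where $b$ runs over the children of $a$. Using $e^x-1\le(1+\xi)x$ for $0\le x\le\xi$, we obtain by downward induction that
\[
G(a,R)\le\exp\bigl(\lambda(1+\xi)^{\ell-1-i}E(a,R)\bigr)\qquad\text{for }0\le i\le\ell-1.
\]

Call $u\in A_t$ \emph{typical} if $\cQ_\sigma(v,\{u\},v',Y)$ has weight at most $(1+\xi)sm$ for every $\sigma$. Since (B2) fails for $v$ at time $t-1$, fewer than $2^\ell m$ vertices of $A_t$ are not typical. For any $u$, the weight of this family is at most $\rho^\ell sm$. Put $\alpha=\lambda(1+\xi)^\ell smN_z/(d\,d_1^{\ell-1})$. Then $G(z,u)\le e^\alpha$ for typical $u$, and $G(z,u)\le e^{\rho^\ell\alpha}$ for all $u$.

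Since $N_z\le(\varepsilon d)^\ell$, we have $\rho^\ell\alpha\le\lambda(4\rho\varepsilon)^\ell sm\le\frac12\log d$, and so $e^{\rho^\ell\alpha}-1\le\rho^\ell\alpha\sqrt d$. Together with $W_t\le d$, this gives
\[
H_z\le1+\frac d{d_1}(e^\alpha-1)+2^\ell m\,\frac{\rho}{d_1}\,\rho^\ell\alpha\sqrt d
\le1+(1+\xi)\frac d{d_1}(e^\alpha-1).
\]
By Bernoulli's inequality, the right side is at most $\exp((1+\xi)\alpha d/d_1)=e^{\alpha_z}$. This proves the claim.

\smallskip
Fix a residue class modulo $\ell$. Let $Z_t$ be the set of vertices $x_j$ with $\beta(v')\le j\le t$ whose depth in $T$ lies in this class. The variables of $H_z$ involve only $z$ and its descendants at distance less than $\ell$. Hence, for distinct $z\in Z_t$ they involve disjoint sets of vertices of $T$, and every monomial of $\prod_{z\in Z_t}e^{-\alpha_z}H_z$ again corresponds to a partial map $g$. Let $F_t$ be obtained from this product by deleting the monomials for which $g$ is not injective.

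\begin{claim}\label{cl-2}
The sequence $F_t(\chi_t)$, started at time $\beta(v')-1$ and stopped at time $\tau$, is a nonnegative supermartingale with initial value $1$.
\end{claim}

\noindent\emph{Proof of Claim \ref{cl-2}.}
Condition on the history up to time $t-1$, where $\beta(v')\le t\le\tau$. This determines the polynomial $F_t$. By Claim \ref{cl-1}, $F_t(\chi_{t-1})\le F_{t-1}(\chi_{t-1})$. It therefore suffices to show that every monomial $\Phi$ of $F_t$ satisfies $\mathbb E\,\Phi(\chi_t)\le\Phi(\chi_{t-1})$.

Let $g$ be the injective map of $\Phi$, and let $J$ be the set of values of $g$ on the vertices that come after $x_t$. If $g$ is not defined at $x_t$, the inequality follows from \eqref{eq-super}. Suppose that $g$ is defined at $x_t$. We may assume that $g(x_t)\in A_t$ and that no vertex of $J$ is used, since otherwise $\Phi(\chi_t)=0$. As $g(x_t)\notin J$, we then have
\begin{equation}\label{eq-monomial}
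\mathbb E\,\Phi(\chi_t)=\Phi(\chi_{t-1})\cdot\frac{d_1}{W_t}\prod_{y\in J\cap A_t}\frac1{1-\pi_y}.
\end{equation}

We bound $|J\cap A_t|$. Let $u$ be the image of the parent of $x_t$, and let $y\in J\cap A_t$. Then $y=q_i=g(z_i)$ for some item whose map is contained in $g$, where $z_i$ comes after $x_t$. We have $i\ge1$, because $z_0\in Z_t$. The vertices $q_i,\ldots,q_{\ell-1}$ lie in $J$ and so are unused. The vertex $q_\ell\in Y$ is unused because $t\le\tau$. Since $u$ is used, $uq_i\cdots q_\ell$ is a path of length at most $\ell$ from $u$ to $Y$ with second vertex $y$. By \eqref{eq-paths}, $|J\cap A_t|\le2^{\ell+1}sm$.

As $\pi_y\le2\rho/d$ and $d$ is large, the product in \eqref{eq-monomial} is at most $1+\xi$. Also $d_1/W_t\le(1-2\xi)/(1-\xi)\le1-\xi$. This proves the claim.

\smallskip
At time $\tau$, replace by $0$ the values of all variables $X_{a,q}$ for which $a$ is not embedded. This does not increase $F_\tau$. After this replacement the deleted monomials would contribute nothing, since $f$ is injective. Hence,
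\[
F_\tau(\chi_\tau)\ge\exp\sum_{z\in Z_\tau}\bigl(\lambda I_z/d-\alpha_z\bigr).
\]
By Claim \ref{cl-2} and the maximal inequality, the sum in the exponent exceeds $\lambda\xi m$ with probability at most $e^{-\lambda\xi m}$. We apply this to all $\ell$ residue classes and use $\sum_zN_z\le k\le(1-\eta)d^\ell/s$. By \eqref{eq-items}, with probability at least $1-\ell e^{-\lambda\xi m}$,
\[
\frac N{dm}\le\xi+\ell\xi+(1-\eta)(1+\xi)^{\ell+1}(1-2\xi)^{-\ell}.
\]
By \eqref{eq-xi}, this is incompatible with \eqref{eq-N}. This proves \eqref{eq-frozen}.

The three cases together give the required bound $5e^{-m}$, and the theorem follows.
\end{proof}

\end{document}
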